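# Consistent Completion of Gaussian Low-Rank Matrices Is as Hard as Worst-Case Lattice Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consistent matrix completion asks for any low-rank matrix that agrees with a given set of entries. In rank one it can be solved efficiently for every sampling pattern. It has been open whether such a guarantee is possible in higher rank when the underlying matrix is random, since known hardness results choose the observed values adversarially. We show that, under the standard assumption of lattice cryptography, it is not. For every fixed rank $r\ge2$ we construct sampling patterns on which completing a matrix with independent Gaussian factors is as hard as approximating lattice problems in the worst case. This holds when the entries are given exactly, when any completion is accepted, when a root-mean-square residual $d^{-\epsilon}$ is tolerated for $d\times d$ matrices, and when only an inverse polynomial success probability is required.

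## I. Introduction

A $d\times d$ matrix of rank $r$ has $r(2d-r)$ degrees of freedom, so a small set of its entries may determine it. When the entries are sampled uniformly at random and the matrix is incoherent, convex and nonconvex methods recover it efficiently [1]–[3], and order-optimal sample sizes are now known [4], [5]. For a prescribed sampling pattern, algebraic methods tell when a generic matrix has finitely many completions [6]–[8]. They do not give an efficient way to find one.

Dai, Kerman and Milenkovic [9] isolated this search problem. They asked for one matrix of the given rank that is consistent with the observations, whether or not it is unique, and for guarantees that hold with probability one on arbitrary patterns. They obtained descent paths on the Grassmann manifold in rank one and under full sampling, and left the remaining cases open.

In the worst case the problem is NP-hard [10]. It stays hard for incoherent matrices and under various relaxations of the rank and the residual [11]–[13]. These reductions, however, use very special observed values, typically zeros and ones that encode a graph coloring. They leave open the possibility that a typical matrix can be completed on every pattern.

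We rule out this possibility, assuming that lattice problems are hard in the worst case. The contributions are as follows.

1. We give a worst-case to average-case reduction for matrix completion. The factors have independent standard Gaussian entries, and the pattern is fixed before they are drawn. To our knowledge, this is the first hardness result for this model under a standard assumption.
2. The result holds in every fixed rank $r\ge2$. Rank one is therefore the only rank with an efficient guarantee for all patterns. The obstruction applies to every algorithm, so changing the objective function cannot remove it.
3. No noise is added. This matters because lattice reduction solves several inference problems when their data are exact [14].

The proof makes the Gaussian entries define a random knapsack instance. Small sub-patterns supply two-valued unknowns and linear relations among them. Other sub-patterns confine these relations to short intervals without revealing their exact values. Every completion then solves the knapsack, while the data do not identify the planted solution. The difference between the two solutions is a short lattice vector.

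Several ingredients come from earlier work. Playing a solver against a planted preimage is the classical argument for knapsack and lattice functions [15], [16]. Encoding a partition problem by two-valued geometric choices goes back to Saxe [17]. Lattice hardness has been shown for other problems with Gaussian inputs in [18], [19]. The $4\times4$ pattern with missing diagonal, which we use repeatedly, is studied in [20].

The paper is organized as follows. Section II states the problem and the lattice assumption. Section III constructs the pattern. Section IV gives the main theorem and deduces it from two properties of the pattern. Section V concludes, and the two properties are proved in the Appendix.

## II. Consistent Completion and Preliminaries

Fix $r\ge2$. Let $X=UV^T$, where $U,V\in\mathbb R^{d\times r}$ have independent $N(0,1)$ entries, and let $\Omega\subset[d]\times[d]$ be the set of observed positions. An algorithm may read any digits of the observed entries. It outputs a rational matrix $\hat X$ of rank at most $r$, whose residual is
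$$\operatorname{res}(\hat X)=\Big(\frac1{|\Omega|}\sum_{(i,j)\in\Omega}(\hat X_{ij}-X_{ij})^2\Big)^{1/2}.$$

The letters $c,C$ denote positive constants that may depend on $r$ and may change from line to line. Asymptotic notation refers to the lattice dimension $n\to\infty$. For $v,w\in\mathbb R^2$ we write $[v,w]=\det(v,w)$.

We use the following consequence of the Carbery–Wright inequality [21]. If $f$ is a fixed nonzero rational function of finitely many standard Gaussian variables, then
$$\Pr\big(|f|\notin[1/R,R]\big)\le CR^{-c}\qquad(R\ge1).\tag{1}$$

### A. Short integer solutions

The problem $\mathrm{SIVP}_\gamma$ asks for $n$ linearly independent vectors of a given $n$-dimensional lattice, the longest of which is within a factor $\gamma$ of the optimum. No polynomial-time algorithm, classical or quantum, is known for any polynomial $\gamma$.

The problem $\mathrm{SIS}_{q,M,\beta}$ asks, given a uniformly random $A'\in\mathbb Z_q^{n\times M}$, for a nonzero integer vector $\mathbf z$ with $A'\mathbf z\equiv0\pmod q$ and $\|\mathbf z\|_2\le\beta$.

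**Fact** ([22, Prop. 5.7], building on [15], [23]). *Let $M$ and $\beta$ be polynomial in $n$, and let $q\ge\beta\cdot\omega(\sqrt{n\log n})$ be prime. A polynomial-time algorithm that solves $\mathrm{SIS}_{q,M,\beta}$ with inverse polynomial probability yields a probabilistic polynomial-time algorithm for $\mathrm{SIVP}_\gamma$ on every lattice, with $\gamma=\beta\cdot\tilde O(\sqrt n)$.*

The last $n$ columns of $A'$ form an invertible matrix with probability at least $1/2$. Multiplying by its inverse, we may assume $A'=[A\mid I_n]$ with $A$ uniform.

### B. Anchors and the reduction to rank two

Our pattern consists of square *blocks*. A block has $r$ *anchor rows* and $r$ *anchor columns*, and their intersection is observed. The last $r-2$ anchor rows and columns are observed throughout the block. We call their entries *extra*.

Let $\tilde X$ be the Schur complement, within the block, of the submatrix shared by these last $r-2$ rows and columns. For $r=2$ it is the block itself. The matrix $\tilde X$ has rank two, and its entries are known wherever those of $X$ are observed. From now on the entries of a block are those of $\tilde X$, unless stated otherwise.

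Let $\rho_1,\rho_2$ be the first two anchor rows. We identify column $j$ with the vector $v_j=(p_j,y_j)$ of its entries in these rows. Every row is a combination of $\rho_1$ and $\rho_2$, so
$$\tilde X_{ij}=u_i\cdot v_j,\qquad u_i\in\mathbb R^2.$$
The first two anchor columns are denoted $c_1,c_2$.

Condition on the rows of $U$ and $V$ that belong to the anchors. Then $v_j$, together with the extra entries of column $j$, is an invertible linear function of the $j$th row of $V$. The same holds for $u_i$ and $U$. In particular, the non-anchor columns $v_j$ are independent and identically distributed centered Gaussian vectors.

A block is *aligned* if the anchor rows of $U$ and of $V$ are within a small constant distance of the standard basis of $\mathbb R^r$, in order. This event has constant probability $\pi_0>0$. In an aligned block the linear maps above are close to the identity, $c_1$ is close to $(1,0)$, and $c_2$ is close to $(0,1)$.

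## III. From Observed Entries to Linear Constraints

A block is built from its anchors by two operations. Each adds as many observed entries as unknown coordinates.

### A. Links

Let $v,w$ be columns observed in row $\rho_1$. A *link* $(v,w)\to z$ adds a column $z$, observed in row $\rho_1$, and a row $u$, observed in columns $v,w,z$. We have
$$z=\alpha v+\alpha'w,\qquad \alpha=\frac{[z,w]}{[v,w]},\quad \alpha'=\frac{[z,v]}{[w,v]}.\tag2$$
These coefficients also solve the system
$$\alpha\,(p_v,\,u\cdot v)+\alpha'(p_w,\,u\cdot w)=(p_z,\,u\cdot z),\tag3$$
which involves only observed entries and has determinant $u_2[v,w]$. Hence every rank-two completion satisfies $y_z=\alpha y_v+\alpha'y_w$ with the same coefficients.

The Jacobian of the four new entries with respect to $(z,u)$ is $\pm u_2[v,w]$. It too is determined by the observed entries.

### B. Cubes

Write $c_1=(p_0,y_0)$, and let $w=(p_1,y_1)$ be another column observed in row $\rho_1$. A *cube on $w$* adds:

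- a column $a=(p,x)$ observed in row $\rho_1$, and a column $a'=(x',y)$ observed in row $\rho_2$;
- a row $u$ observed in columns $c_1,a,a'$, with entries $m,\ m\mu,\ m\mu'$;
- a row $u'$ observed in columns $w,a,a'$, with entries $m',\ m'\nu,\ m'\nu'$.

The *data* of the cube are $(p,y,m,\mu,\mu',m',\nu,\nu')$. For $w=c_2$ this is the $4\times4$ pattern with a missing diagonal, up to a permutation.

The row $u$ is orthogonal to $a-\mu c_1$ and to $a'-\mu'c_1$, so these two vectors are parallel. The same argument applies to $u'$. Put
$$\xi=x-\mu y_0,\quad \xi'=x'-\mu'p_0,\quad g=\nu y_1-\mu y_0,\quad g'=\nu'p_1-\mu'p_0,$$
$$P=(p-\mu p_0)(y-\mu'y_0),\quad Q=(p-\nu p_1)(y-\nu'y_1),\quad E=gg'.$$
The two conditions become
$$\xi\xi'=P,\qquad(\xi-g)(\xi'-g')=Q.\tag4$$
They imply $g'\xi+g\xi'=P+E-Q$, and hence
$$g'\xi^2-(P+E-Q)\xi+gP=0,\tag5$$
$$D:=(P+E-Q)^2-4EP=(g'\xi-g\xi')^2\ge0.\tag6$$
We call the two values of $x$ given by (5) the *roots* of the cube.

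Conversely, a real solution $\xi\ne0$ of (5) determines $\xi'=P/\xi$, and (4) then holds. If $[c_1,a]$ and $[w,a]$ are nonzero, the rows $u,u'$ are determined by their first two entries, and their third entries are correct by (4).

To compute the Jacobian, eliminate $du$ from the differentials of the three entries of $u$. What remains is
$$u_2[a',c_1]\,dx+u_1[c_1,a]\,dx'=m(\xi'dx+\xi\,dx').$$
The row $u'$ gives $m'\big((\xi'-g')dx+(\xi-g)dx'\big)$. The Jacobian of the eight new entries with respect to $(a,a',u,u')$ therefore has absolute value
$$|mm'|\sqrt D.\tag7$$

A cube has two uses. If $w=c_2$, all coefficients of (5) are observed, and $x$ is a two-valued unknown. If $y_1$ is hidden, (6) is an inequality that restricts it. Replacing $y_1$ by $y_1+s$, with the data fixed, turns $D$ into
$$D(s)=D-\Lambda s+L^2s^2,\tag8$$
where $L=\nu g'+\nu'(p-\nu p_1)$ and $\Lambda=4P\nu g'-2L(P+E-Q)$.

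*Example 1:* Let $\varsigma\in\{-1,0,1\}$, $c_1=(1,0)$ and $w=(\varsigma,1)$. Take
$$m=m'=\nu=\nu'=1,\quad p=\mu'=\varsigma-1,\quad \mu=\varsigma-\tfrac23,\quad y=-3.$$
Then $g=g'=P=E=1$ and $Q=4$, so $D=L=0$ and $\Lambda=4$. The double root gives $\xi=\xi'=-1$ and $a=(\varsigma-1,-1)$. Thus $[c_1,a]=-1$ and $[w,a]=1-2\varsigma\ne0$. Moreover,
$$\partial_\mu D=-24,\qquad\partial_\mu L=0,\qquad\partial_pL=1.$$

Fix a sufficiently small neighborhood of these data. For $w$ near $(\varsigma,1)$, call a cube *$\delta$-critical* if its data lie in this neighborhood, $0<D\le\delta$, $|L|\le\delta$, and the extra entries of its new rows and columns have absolute value at most one.

**Lemma 1.** *There is a constant $\eta>0$ with the following property. Suppose that the block is aligned, $|w-(\varsigma,1)|\le\eta$, and $\delta$ is small.*

1. *A $\delta$-critical cube has $\Lambda\ge3$. Its two solutions $(a,a',u,u')$ are bounded, are at distance $O(\sqrt\delta)$, and satisfy $|[c_1,a]|\ge1/2$.*
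2. *Given the anchors and $w$, the cube is $\delta$-critical with probability at least $c\delta^2$.*

*Proof.* Near Example 1, the solution is a smooth function of $c_1$, $w$, the data and $\pm\sqrt D$. This gives the first part.

By the derivatives in Example 1, we may replace $(\mu,p)$ by $(D,L)$ as local coordinates on the data. This holds uniformly for $c_1,w$ in small neighborhoods. The data of $\delta$-critical cubes therefore have Lebesgue measure at least $c\delta^2$. They have preimages in a fixed bounded set, on which the Gaussian density is bounded below and the Jacobian is bounded above. The second part follows by a change of variables. ∎

We take the constant in the definition of alignment small enough that $|c_2-(0,1)|\le\eta$.

### C. The sampling pattern

Let $N$ be a power of two and $K$ an integer, both chosen below. A block is built in four steps.

1. *Bits.* Add $N$ cubes on $c_2$. Let $a_i$ be the first new column of the $i$th cube, and $x_i$ its second coordinate.
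2. *Coefficients.* For each $k\in[n]$ and $i\in[N]$, add links $(a_i,c_1)\to z_{ki}$ and $(z_{ki},c_2)\to z'_{ki}$.
3. *Sums.* For each $k$, combine $z'_{k1},\dots,z'_{kN}$ by a complete binary tree of links. Call its root the *output* $o_k$.
4. *Checks.* For each $k$, add $K$ checks. A check is a link $(o_k,c_2)\to w$ followed by a cube on $w$.

If the block has size $B\times B$, it has $r(2B-r)$ observed entries of $X$. The full pattern places $T$ blocks along the diagonal, so $d=BT$. It also observes the $r^2$ entries of $X$ between the anchor rows of each block and the anchor columns of the next. Hence $|\Omega|=r(2d-r)$.

Let $b_i\in\{0,1\}$ record whether $x_i$ is the larger root of its cube. Let $\Delta_i$ be the other root minus $x_i$. The *gain* along a path of links is the product of the corresponding coefficients in (2). Switching bit $i$ changes the second coordinate of $o_k$ by
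$$W_{ki}=H_{ki}\frac{[z_{ki},c_1]}{[z_{ki},c_2]},\qquad H_{ki}=\Delta_i\frac{[z'_{ki},c_2]}{[a_i,c_1]}\,\Gamma_{ki},\tag9$$
where $\Gamma_{ki}$ is the gain from $z'_{ki}$ to $o_k$. The factor $H_{ki}$ involves none of the columns $z_{k'i'}$. This will let us resample the coefficients $W_{ki}$ independently.

**Lemma 2.** *There is an absolute constant $\sigma\in(0,1)$ such that every gain $\Gamma$ within a tree satisfies $\mathbb E|\Gamma|^{\pm\sigma}\le CN^{\sigma/16}$, conditionally on the anchors.*

*Proof.* Let the path be $z_0,\dots,z_\ell$, where $\ell\le\log_2N$, and let $s_t$ be the sibling of $z_{t-1}$. Then
$$\Gamma=\prod_{t=1}^\ell\frac{[z_t,s_t]}{[z_{t-1},s_t]}.$$
This is invariant under a common linear change of the columns, so we may take them to be standard Gaussian. Their norms cancel, except for $|z_\ell|/|z_0|$. The $2\ell$ angles between consecutive members of $z_0,s_1,z_1,\dots,s_\ell,z_\ell$ are independent and uniform. Hence $\mathbb E|\Gamma|^{\pm\sigma}\le C\kappa^\ell$, where, for a uniform angle $\Theta$,
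$$\kappa=\mathbb E|\sin\Theta|^\sigma\,\mathbb E|\sin\Theta|^{-\sigma}=1+O(\sigma^2).$$
Choose $\sigma$ so small that $\kappa\le2^{\sigma/16}$. ∎

Call a link or cube *$R$-regular* if all rows of $U$ and $V$ that it involves have norm at most $R$, and the following quantities have absolute value at least $1/R$:

- for a link, $u_2,\ [v,w],\ [z,v],\ [z,w]$;
- for a cube, $m,\ m',\ g',\ P,\ D,\ [c_1,a],\ [w,a]$.

Each of these is a nonzero rational function of a bounded number of Gaussian variables, so (1) applies.

We now fix the parameters, in order. Take $N\in[n^{C_0},2n^{C_0})$, where the constant $C_0\ge5$ is determined in Appendix B. Take a prime $q\in[Nn^2,2Nn^2]$. For a sufficiently large constant $C_1$, put
$$R=N^{C_1},\quad \lambda=\frac1{2qRnN},\quad \delta=\frac\lambda{4R},\quad K=\lceil n/\delta^2\rceil,\quad R'=(nK)^{C_1}.$$
All of these, and their reciprocals, are polynomially bounded in $n$.

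A block is *good* if it is aligned and the following hold.

- **(G1)** The cubes and links of steps 1–3 are $R$-regular. All tree gains, and all $H_{ki}$, $W_{ki}$ and $[o_k,c_2]$, have absolute value in $[1/R,R]$.
- **(G2)** For each $k$ and each $\varsigma=\pm1$, some check on $o_k$ has $|w-(\varsigma,1)|\le\eta$ and a $\delta$-critical cube.
- **(G3)** The links and cubes of all checks are $R'$-regular.

An aligned block is good with probability $1-o(1)$. For (G1) and (G3), use (1), Lemma 2, Markov's inequality and a union bound. For (G2), note that given the anchors the relevant events are independent across checks. Lemma 1 then bounds the failure probability by $2ne^{-cn}$.

## IV. Hardness Guarantees

**Theorem 1.** *Fix $r\ge2$ and $\epsilon>0$. There are patterns $\Omega_n\subset[d_n]\times[d_n]$, constructible in time polynomial in $n$, with the following properties.*

1. *They have $r(2d_n-r)$ entries, and the Gaussian matrix $X$ almost surely has finitely many completions of rank $r$.*
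2. *Suppose that a probabilistic polynomial-time algorithm, given the exact entries of $X$ on $\Omega_n$, outputs a matrix $\hat X$ with*
$$\operatorname{rank}\hat X\le r,\qquad\operatorname{res}(\hat X)\le d_n^{-\epsilon},$$
*with probability at least $1/\mathrm{poly}(n)$ for all large $n$. Then, for some polynomial $\gamma$, the problem $\mathrm{SIVP}_\gamma$ can be solved on every lattice in probabilistic polynomial time.*

For comparison, the zero matrix has residual about $\sqrt r$. In rank one, a Gaussian matrix is completed on every pattern by propagating ratios along a spanning forest. Theorem 1 thus gives the following dichotomy.

**Corollary 1.** *Assume that $\mathrm{SIVP}_\gamma$ has no probabilistic polynomial-time algorithm for any polynomial $\gamma$. For fixed $r$, Gaussian rank-$r$ matrices can be consistently completed in polynomial time on every pattern if and only if $r=1$.*

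### A. Proof of Theorem 1

Given an output $\hat X$, form its Schur complement in each block. Let $\hat x_i$ be the entry in row $\rho_2$ and column $a_i$. Let $\hat b_i$ indicate which root of the $i$th cube is nearer to $\hat x_i$, with an arbitrary value if this is undefined. Thus $\hat b$ is a function of $\hat X$ and the observed entries. Put
$$F=\{i:\hat b_i\ne b_i\}.$$

The proof rests on two properties of a block. The first says that an approximate completion solves a knapsack problem.

**Theorem 2** *(Binding). There is $\tau=1/\mathrm{poly}(n)$ with the following property. Suppose that a block is good, $\operatorname{rank}\hat X\le r$, and $|\hat X_{ij}-X_{ij}|\le\tau$ at its observed positions. Then*
$$\Big|\sum_{i\in F}W_{ki}\Big|\le\lambda\qquad\text{for all }k\in[n].$$

The second says that the exact entries do not reveal the planted solution. Let $\mathcal I$ consist of the anchor rows of $U$ and $V$, all observed entries of the block, and, for each check, whether its true root is the larger or the smaller one.

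**Theorem 3** *(Ambiguity). Conditionally on the block being aligned, every function of $\mathcal I$ equals $b$ with probability at most $3/4+o(1)$.*

These theorems are proved in Appendices A and B. We now deduce Theorem 1.

*Finiteness.* The map from the coordinates of a block to its observed entries has a block triangular derivative. Its determinant is a nonzero polynomial, by Sections III-A and III-B. Almost every fiber is therefore finite. The entries between consecutive sets of anchors fix the relative change of basis between their blocks. This proves the first part.

*Some block yields a nonempty solution.* Write $\mathcal I_t$ and $b^{(t)}$ for the quantities of block $t$, and set
$$\pi_t=\min_{b'}\Pr\big(\text{block }t\text{ is good and }b^{(t)}\ne b'\ \big|\ \mathcal I_t\big).$$
The $\pi_t$ are independent and identically distributed. By Theorem 3,
$$\mathbb E\pi_t\ge\pi_0\big(\tfrac14-o(1)\big)\ge\pi_0/5.$$

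Condition on all $\mathcal I_t$ and on the coins of the algorithm. This fixes $\hat X$, because the entries between blocks depend only on the anchors. The blocks remain independent, and block $t$ is good with $F\ne\emptyset$ with probability at least $\pi_t$. Applying Hoeffding's inequality twice, at least $\pi_0T/10$ blocks are good with $F\ne\emptyset$, except with probability $2e^{-cT}$.

If $\operatorname{res}(\hat X)\le d^{-\epsilon}$, the number of blocks with an error above $\tau$ at an observed position is at most
$$2rBT\,(BT)^{-2\epsilon}\tau^{-2}.$$
Choose a polynomial $T\ge n$ for which this is less than $\pi_0T/10$.

Say that block $t$ *wins* if it is good, $F\ne\emptyset$, and the hypotheses of Theorem 2 hold. If the algorithm succeeds with inverse polynomial probability, then some block wins with inverse polynomial probability. So does a uniformly chosen block $t$.

*Embedding the lattice instance.* Let $A\in\mathbb Z_q^{n\times N}$ be uniform. The reduction chooses $t$ at random and draws $U$ and $V$. In block $t$, it then redraws the row of $V$ belonging to each column $z_{ki}$ until
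$$\lfloor W_{ki}/\lambda\rfloor\equiv A_{ki}\pmod q,\tag{10}$$
giving up after $2qn$ attempts for any one column. It runs the algorithm on the resulting entries.

We compare this experiment with the Gaussian one. Condition on everything except the redrawn rows of $V$. Suppose that block $t$ is aligned and that all $|H_{ki}|\ge1/R$, as is the case whenever it wins. By (9), the $W_{ki}$ are then independent Cauchy variables. Each has a unimodal density bounded by $R$, hence of total variation at most $2R$.

The probabilities of any two residues of $\lfloor W_{ki}/\lambda\rfloor$ therefore differ by at most $2R\lambda=1/(qnN)$. So every residue has probability $(1\pm\frac1{nN})/q$. After averaging over $A$, the Gaussian law is at most $(1+\frac1{nN})^{nN}\le e$ times the law obtained by conditioning on (10). The probability of giving up is at most $nNe^{-n}$. Hence block $t$ wins in the reduction with at least one sixth of its probability in the Gaussian experiment.

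All of this can be done with polynomially many bits. The algorithm reads polynomially many digits, and the reduction evaluates polynomially many floors of continuous random variables. With sufficient polynomial precision, these agree with their exact values on a good block except with probability $2^{-n}$. On a winning block, $\hat b$ is decided with an inverse polynomial margin.

*Extracting a short vector.* The reduction knows $b$, so it can compute $F$. Suppose that block $t$ wins, and put
$$e_k=-\sum_{i\in F}\lfloor W_{ki}/\lambda\rfloor.$$
Theorem 2 gives $|e_k|\le N+1$, and (10) gives
$$A\mathbf 1_F+e\equiv0\pmod q.$$
Thus $(\mathbf 1_F,e)$ is a nonzero solution for $[A\mid I_n]$ of norm at most $\beta=2N\sqrt n$. Since $q\ge\beta n^{3/2}/2$, the Fact in Section II-A completes the proof. ∎

### B. Scope of the result

*Remark 1:* A cryptographic assumption is necessary. The map from the random bits that generate $U$ and $V$ to the observed entries, rounded to $O(\log d)$ digits, is efficiently computable. Any preimage gives a rank-$r$ matrix with small residual. Hardness of the Gaussian problem therefore implies that one-way functions exist.

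*Remark 2:* On our patterns the bound on the output rank is sharp. The rows and columns can be ordered so that each shares at most $r+1$ observed entries with earlier ones. The observed entries have a joint density. One can therefore choose vectors in $\mathbb R^{r+1}$ in this order, each a generic solution of a linear system, and obtain a completion of rank at most $r+1$.

*Remark 3:* The patterns are specially constructed, and with high probability they admit several completions. Theorem 1 concerns the search problem of [9], in which any completion is accepted. It makes no claim about uniformly random patterns, or about exact data on uniquely completable patterns.

## V. Conclusion

We studied whether a random low-rank matrix can be completed efficiently from an arbitrary set of its entries. For every fixed rank at least two, we reduced worst-case lattice problems to this task, with Gaussian factors and exact observations. Unless those problems are easy, the guarantee available in rank one has no analogue in higher rank, for any objective function or algorithm. Whether the same holds for exact data on uniquely completable patterns remains open.

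## Appendix

Below, $O^*(\cdot)$ hides a factor polynomial in $n$ that does not depend on $\tau$ or on the parameter $\omega$ of Appendix B.

### A. Proof of Theorem 2

In a good block all entries are polynomially bounded and the anchor submatrices are well conditioned. The Schur complement of $\hat X$ therefore has rank at most two, and it differs from $\tilde X$ by $O^*(\tau)$ at the observed positions. Its $2\times2$ anchor submatrix is invertible. Hence it has a representation $\hat u_i\cdot\hat v_j$ as in Section II-B. The identities (2)–(6) hold for $\hat X$ with its own entries as data.

*Bits.* By (G1), the coefficients of (5) for $\hat X$ differ from the true ones by $O^*(\tau)$, and $|g'|\ge1/R$. So $\hat x_i$ is within $O^*(\sqrt\tau)$ of one of the true roots. These roots are $\sqrt D/|g'|\ge1/\mathrm{poly}(n)$ apart. For small enough $\tau$,
$$\hat x_i=x_i+\mathbf 1_{i\in F}\,\Delta_i+O^*(\sqrt\tau).$$

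*Links.* By regularity, the determinant of (3) and both link coefficients lie between polynomial and inverse polynomial bounds in absolute value. The coefficients for $\hat X$ therefore have relative error $O^*(\tau)$.

Consider a check $(o_k,c_2)\to w$, and put $\alpha=[w,c_2]/[o_k,c_2]$. Expanding (2) repeatedly writes $y_w$ as a sum over at most $3N+1$ paths, each starting at some $a_i$, $c_1$ or $c_2$. Each path has at most $\log_2N+3$ coefficients. Their product is polynomially bounded, since it is a tree gain times at most three further coefficients. Each product thus changes by $O^*(\tau)$, and
$$s:=\hat y_w-y_w=\alpha\Sigma_k+O^*(\sqrt\tau),\qquad\Sigma_k=\sum_{i\in F}W_{ki}.\tag{11}$$

*Checks.* Take one of the two checks provided by (G2). The number $[w,c_2]$ is close to $\varsigma$, so $1/(2R)\le|\alpha|\le2R$. Also $|\Sigma_k|\le NR$. By (11),
$$|s|\le2NR^2+1\le1/\delta.$$
Applying (6) to $\hat X$ gives $D(s)\ge-O^*(\tau)$. If $s\ge0$, then (8) and Lemma 1 give
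$$D(s)\le\delta-3s+\delta^2s^2\le\delta-2s.$$
For small enough inverse polynomial $\tau$, it follows that $s\le\delta$. By (11), $\alpha\Sigma_k\le2\delta$.

The two checks in (G2) have coefficients $\alpha$ of opposite signs. Hence $|\Sigma_k|\le4R\delta=\lambda$. ∎

### B. Proof of Theorem 3

All probabilities are conditional on alignment. We first describe the conditional law of a block. We then show that the true solution usually has a rival of comparable probability.

*The conditional law.* Fix the anchors and the extra entries. Let $\zeta$ list the remaining vectors $u_i,v_j$, let $\varphi(\zeta)$ be their Gaussian density, and let $\Phi(\zeta)$ list the remaining observed entries. The map $\Phi$ is polynomial, between spaces of the same dimension. By the change of variables formula, given $\Phi(\zeta)$, the vector $\zeta$ is distributed on the finite fiber with weights $\varphi/|\det\Phi'|$.

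The determinant is the product of the Jacobians of the links and cubes. Those of the links and the bit cubes depend only on the observed entries. By (7), the weights are therefore proportional to
$$\varphi(\zeta)\prod_{\text{checks}}D^{-1/2}.\tag{12}$$
For the part of the block built in steps 1–3, which we call *upstream*, the weights given the upstream entries are proportional to its Gaussian density alone.

The map $\Phi$ sends null sets to null sets. So, almost surely, none of the quantities in the definition of regularity vanishes anywhere on the fiber. A point of the fiber is then determined by its choice of root in each cube. In particular, the points compatible with $\mathcal I$ have distinct bit vectors.

*Step 1: Many bits have two nearby solutions.* By Lemma 1, the bit cubes are independently $N^{-1/4}$-critical with probability at least $cN^{-1/2}$. Since $N\ge n^5$, with probability $1-o(1)$ at least $h=n^2$ of them are. Let $S$ consist of the first $h$ such bits. This set is determined by the anchors and the observed entries of the bit cubes. For $i\in S$, the two solutions of cube $i$ are bounded and are at distance $O(N^{-1/8})$.

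*Step 2: Switching these bits barely changes the upstream weight.* At most $hn(\log_2N+2)\le n^4$ links lie on paths from $\{a_i:i\in S\}$ to the outputs. Their new rows and columns are independent of the bit cubes, and $|[a_i,c_1]|\ge1/2$ for $i\in S$. By (1), Lemma 2 and a union bound, the following hold with probability $1-o(1)$:

- all rows of $U$ and $V$ involved in these links have norm at most $n$;
- the two inputs of each of these links satisfy $|[v,w]|\ge n^{-C}$;
- every gain from $a_i$, $i\in S$, to a column on these paths has absolute value at most $n^CN^{1/16}$.

The constant $C$ does not depend on $C_0$.

Switch any subset of the bits in $S$. Update the columns by (2), keeping the coefficients fixed. Update the row of each link so that its entries in the two input columns are unchanged. By (3), all upstream observed entries are preserved.

Each column moves by $O(n^{C+2}N^{-1/16})$. Each row of a link is found from two linear equations, so it moves by at most a fixed power of $n$ times this amount. Choose $C_0$ so large that every vector moves by at most $n^{-7}$. Only $O(n^4)$ vectors move, and each has norm $O(n)$. The logarithm of the Gaussian density therefore changes by $O(n^{-2})$.

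*Step 3: Two of the switched solutions have nearly equal outputs.* Condition on the anchors, the upstream observed entries (including the extra ones), and the bits outside $S$. Let $\mathcal A$ be the following event:

- there are $2^h$ compatible upstream solutions;
- their weights differ by a factor of at most two;
- their output vectors $(y_{o_k})_{k\in[n]}$ are within distance one of each other in each coordinate.

The event $\mathcal A$ is determined by the conditioning. By Step 2 it has probability $1-o(1)$.

Partition $\mathbb R^n$ into cells of side $\omega$, where $\omega=1/\mathrm{poly}(n)$ is chosen in Step 4. On $\mathcal A$, at most $(2+1/\omega)^n=2^{O(n\log n)}$ cells are occupied. Each solution has conditional probability at most $2^{1-h}$. The true solution is therefore alone in its cell with probability at most
$$2^{1-n^2+O(n\log n)}=o(1).$$
So with probability $1-o(1)$ there is another upstream solution with different bits, at least half the true weight, and all outputs within $\omega$ of the true ones.

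*Step 4: This solution extends through the checks.* Assume also (G3), which holds with probability $1-o(1)$. In each check, update the column $w$ and the row of its link as in Step 2. They move by $O^*(\omega)$. The quantities $g$, $Q$ and $D$ of the cube change by $O^*(\omega)$, while $g'$ and $P$ do not change.

Since $D\ge1/R'$ and $|g'|\ge1/R'$, equation (5) still has two real roots when $\omega$ is small enough. Take the larger root if the true root was the larger one, and the smaller otherwise. It moves by $O^*(\omega)$.

By regularity, $|\xi|=|P/\xi'|$, $|[c_1,a]|$ and $|[w,a]|$ are at least inverse polynomial. The converse in Section III-B therefore completes the cube with the same data, and every new vector moves by $O^*(\omega)$.

There are polynomially many checks. For a small enough inverse polynomial $\omega$, their total contribution to (12) changes by a factor $1+o(1)$.

*Conclusion.* With probability $1-o(1)$, the true solution has a rival that is compatible with $\mathcal I$, has different bits, and has at least one third of its weight. Any solution with such a rival has conditional probability at most $3/4$ given $\mathcal I$. A guess for $b$ selects at most one solution compatible with $\mathcal I$. It is therefore correct with probability at most $3/4+o(1)$. ∎

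## References

[1] E. Candès and B. Recht, "Exact matrix completion via convex optimization," *Found. Comput. Math.*, 2009.

[2] E. Candès and T. Tao, "The power of convex relaxation: near-optimal matrix completion," *IEEE Trans. Inf. Theory*, 2010.

[3] R. Keshavan, A. Montanari and S. Oh, "Matrix completion from a few entries," *IEEE Trans. Inf. Theory*, 2010.

[4] E. Hariri, "Optimal matrix completion," arXiv:2611.40571.

[5] H. Yan et al., "Achieving order-optimal matrix completion via nuclear norm minimization," arXiv:2612.05894.

[6] A. Singer and M. Cucuringu, "Uniqueness of low-rank matrix completion by rigidity theory," arXiv:0902.3846.

[7] F. Király, L. Theran and R. Tomioka, "The algebraic combinatorial approach for low-rank matrix completion," arXiv:1211.4116.

[8] D. Pimentel-Alarcón, N. Boston and R. Nowak, "A characterization of deterministic sampling patterns for low-rank matrix completion," arXiv:1503.02596.

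[9] W. Dai, E. Kerman and O. Milenkovic, "A geometric approach to low-rank matrix completion," arXiv:1006.2086.

[10] R. Peeters, "Orthogonal representations over finite fields and the chromatic number of graphs," *Combinatorica*, 1996.

[11] M. Hardt, R. Meka, P. Raghavendra and B. Weitz, "Computational limits for matrix completion," *COLT*, 2014.

[12] D. Chawin and I. Haviv, "New hardness results for low-rank matrix completion," arXiv:2506.18440.

[13] Y. Fei, D. Minzer and S. Wang, "On the hardness of 4-to-1 games with perfect completeness," arXiv:2610.12378.

[14] I. Zadik and D. Gamarnik, "High dimensional linear regression using lattice basis reduction," *NeurIPS*, 2018.

[15] M. Ajtai, "Generating hard instances of lattice problems," *STOC*, 1996.

[16] R. Impagliazzo and M. Naor, "Efficient cryptographic schemes provably as secure as subset sum," *J. Cryptology*, 1996.

[17] J. B. Saxe, "Embeddability of weighted graphs in $k$-space is strongly NP-hard," *Allerton Conference*, 1979.

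[18] J. Bruna, O. Regev, M. J. Song and Y. Tang, "Continuous LWE," *STOC*, 2021.

[19] N. Vafa and V. Vaikuntanathan, "Symmetric perceptrons, number partitioning and lattices," *STOC*, 2025.

[20] D. I. Bernstein, G. Blekherman and R. Sinn, "Typical and generic ranks in matrix completion," arXiv:1802.09513.

[21] A. Carbery and J. Wright, "Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$," *Math. Res. Lett.*, 2001.

[22] C. Gentry, C. Peikert and V. Vaikuntanathan, "Trapdoors for hard lattices and new cryptographic constructions," *STOC*, 2008 (full version).

[23] D. Micciancio and O. Regev, "Worst-case to average-case reductions based on Gaussian measures," *SIAM J. Comput.*, 2007.
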